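\documentclass[12pt]{article}
\title{Crepant resolutions of Brieskorn--Slodowy families\\ without flops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rque}[Thm]{Remark}

\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\def\k{{\mathfrak k}}
\def\l{{\mathfrak l}}
\def\n{{\mathfrak n}}
\def\C{{\mathbf C}}
\def\cS{{\mathcal S}}
\def\cL{{\mathcal L}}
\def\cO{{\mathcal O}}
\def\Ad{\mathrm{Ad}}
\def\Pic{\mathrm{Pic}}
\def\Cl{\mathrm{Cl}}

\begin{document}
\maketitle

Let $L$ be a Levi subgroup of a complex simple algebraic group $G$, let
$\l \subset \g$ be the Lie algebras, and let $\k$ be the center of $\l$.
We write $\cS(L)$ for the finite set of parabolic subgroups of $G$ having
$L$ as a Levi factor. For $P \in \cS(L)$, let $\n_P$ be the nilradical of
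$\mathrm{Lie}(P)$. The vector bundle
$$ X_P := G \times^P (\k \oplus \n_P) $$
is the total space of the Brieskorn--Slodowy deformation of $T^*(G/P)$
over $\k$. It carries a projective morphism
$$ m_P : X_P \to \k \times \g, \qquad [g, t+x] \mapsto (t, \Ad_g(t+x)). $$
Let $\mu_P : X_P \to Y$ be the Stein factorization of $m_P$. The affine
variety $Y$ is the same for all $P \in \cS(L)$ (Lemma 1.1). It is denoted
by $Y_{\k_0}$ in Namikawa's paper [Na 1] (cf.\ Remark 1.5). Our aim is a
short proof of the main theorem of that paper.
\vspace{0.2cm}

Namikawa's theorem (= Theorem 1.3) says that {\em $P \mapsto \mu_P$ is a
bijection from $\cS(L)$ onto the set of isomorphism classes of projective
crepant resolutions of $Y$, and that all these resolutions are
isomorphisms in codimension one.}
\vspace{0.2cm}

The proof in [Na 1] reaches a given resolution by a chain of flops. It
defines twists of parabolic subalgebras by means of marked Dynkin
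diagrams, constructs a contraction and a flop for each wall of each nef
cone, and shows that the chain stops. The last two steps draw on [Na 2].
This approach is extended to induced orbits in [Na 3], Theorem 3.5.1; for
covers of orbits see [Na 5] and [LMM], \S 7. A second approach is [Na 4],
Corollary 7, which applies to all conical symplectic resolutions. It needs
universal Poisson deformations, the existence of flops [BCHM], their
termination, and the description of the movable cone as a fundamental
domain [BPW]. Bellamy and Gannon invoke that corollary in their recent
treatment of the case where $L$ is a maximal torus ([B-G], Theorem 1.4).

Our argument needs neither flops nor deformation theory. It starts from
the open set $U = G/L \times \k^{reg}$ shared by all the $X_P$, and from
the following observation: {\em each component of $X_P \setminus U$ is the
divisor of a root, viewed as a function on $Y$.} By Krull's principal
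ideal theorem such a divisor cannot be contracted, so $\mu_P$ is an
isomorphism in codimension one. No information on Richardson orbits or
Springer maps is required for this. Since these divisors are principal,
line bundles are determined by their restrictions to $U$. Thus $K_{X_P}$
is trivial, and $\Cl(Y)$ is the character group of $L$ in a way that does
not involve $P$. Now a given resolution has an ample character $\chi$
which is orthogonal only to the roots of $L$. The roots $\alpha$ with
$\langle \chi, \alpha^{\vee} \rangle \geq 0$ define an element $P$ of
$\cS(L)$, and $\chi$ is ample on $X_P$ as well. Therefore the resolution
is $X_P$.

Several ingredients are taken from earlier work. Lemma 1.1 is classical,
and its proof is essentially the first half of the proof of [Na 1],
Lemma 1.1. The comparison of line bundles on $G/L$ and the description of
ample cones by dominant characters are in [Na 1], Observation 2 and (P.3);
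there, the fact that the nef cones fill the whole space is deduced from
the flops. The recovery of a small resolution from an ample class is
standard ([Ka], [H-K]), and a covering by nef cones is also the last step
of [Na 4], Corollary 7. Our contribution is the use of the boundary of $U$
in Lemma 1.2, and the resulting direct passage from an ample class to $P$.
We assume only the general facts listed in the Preliminaries.

The proof occupies Section 1. Section 2 is a supplement, in which the same
method shows that every {\em proper} crepant resolution of $Y$ is one of
the $\mu_P$ (Theorem 2.1). We know no reference for this. It contrasts
with hyperpolygon spaces and other quiver varieties, which can have
non-projective crepant resolutions ([Hub], [K-S]).
\vspace{0.3cm}

{\bf Preliminaries}

Varieties are irreducible, separated and defined over $\C$. Passing to the
universal cover of $G$ changes neither $X_P$ nor $m_P$, so we take $G$ to
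be simply connected.
\vspace{0.2cm}

(P.1) {\em Roots and characters}: Fix a maximal torus $T \subset L$. Let
$\Psi$ be the set of roots of $G$ which are not roots of $L$. These are
the roots with non-zero restriction to $\k$. For $P \in \cS(L)$, let
$\Psi_P$ be the set of roots of $\n_P$, so that
$\Psi = \Psi_P \sqcup (-\Psi_P)$. Put
$$ \k^{reg} := \{ t \in \k ;\ \alpha(t) \ne 0 \text{ for all }
\alpha \in \Psi \}. $$
The centralizer in $G$ of any $t \in \k^{reg}$ is $L$ (cf.\ [Ko],
Lemma 5). We also recall that the orbits of a unipotent group on an affine
variety are closed ([Bo], 4.10).

Let $M(L)$ be the character group of $L$. Its elements are orthogonal to
the roots of $L$. We call $\chi \in M(L)$ {\em regular} if
$\langle \chi, \alpha^{\vee} \rangle \ne 0$ for all $\alpha \in \Psi$, and
{\em $P$-positive} if $\langle \chi, \alpha^{\vee} \rangle > 0$ for all
$\alpha \in \Psi_P$. A $P$-positive character is regular. Conversely,
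\begin{equation}
\text{a regular character $\chi$ is $P$-positive for exactly one
$P \in \cS(L)$,}
\end{equation}
namely the parabolic subgroup whose roots are those in the half-space
$(\chi, \alpha) \geq 0$, for an inner product invariant under the Weyl
group.
\vspace{0.2cm}

(P.2) {\em Small resolutions}: We use Zariski's main theorem in the
following form: a birational morphism with finite fibers to a normal
variety is an open immersion. Note that, over $\C$, an injective dominant
morphism is birational.

Let $S$ be a normal affine variety. A {\em resolution} is a proper
birational morphism $\mu : X \to S$ with $X$ smooth. Isomorphisms of
resolutions are understood to be over $S$. The resolution is {\em crepant}
if $K_X = \mu^* K_S$. Every resolution is an isomorphism over the
complement of a closed set of codimension $\geq 2$, so each prime divisor
of $S$ appears on $X$. We call $\mu$ {\em small} if it contracts no
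divisor, or equivalently if it is an isomorphism in codimension one. Then
$X$ and $S$ have the same prime divisors, and $\Pic(X) = \Cl(S)$. If
moreover $\mu$ is projective and the class of a Weil divisor $D$ of $S$ is
ample on $X$, then
$$ X = \mathrm{Proj} \bigoplus_{m \geq 0} \Gamma(X, \cO_X(mD))
     = \mathrm{Proj} \bigoplus_{m \geq 0} \Gamma(S, \cO_S(mD)). $$
The right hand side depends only on $D$. Hence
\begin{equation}
\begin{array}{c}
\text{two small projective resolutions of $S$ are isomorphic}\\
\text{if and only if some class in $\Cl(S)$ is ample on both.}
\end{array}
\end{equation}

(P.3) {\em Line bundles on $G/P$}: A character $\chi$ of $L$ extends
uniquely to $P \in \cS(L)$. The map $\chi \mapsto G \times^P \C_{-\chi}$
is an isomorphism $M(L) \cong \Pic(G/P)$ ([KKV], Proposition 3.2), and the
ample bundles correspond to the $P$-positive characters ([Ja], II.4.4). In
particular, regular characters exist. Let $\cL_P(\chi)$ be the pull-back
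of $G \times^P \C_{-\chi}$ to $X_P$. Since $X_P$ is a vector bundle over
$G/P$, we get an isomorphism $\cL_P : M(L) \cong \Pic(X_P)$. Both the
projection and the zero section are affine morphisms, so pull-back by
either of them preserves ampleness. Thus
\begin{equation}
\text{$\cL_P(\chi)$ is ample if and only if $\chi$ is $P$-positive.}
\end{equation}

\section{}

Put $U := G/L \times \k^{reg}$, and let $Z \subset \k \times \g$ be the
closure of the image of
$$ m : U \to \k \times \g, \qquad (gL, t) \mapsto (t, \Ad_g(t)). $$

\begin{Lem}
For every $P \in \cS(L)$, the variety $Y$ is the normalization of $Z$, and
$\mu_P$ is a projective resolution. The map $j_P(gL,t) := [g,t]$
identifies $U$ with the part of $X_P$ lying over $\k^{reg}$. The composite
$\mu_P \circ j_P : U \to Y$ is an open immersion which does not depend
on $P$.
\end{Lem}

{\em Proof}. The bundle projection and $m_P$ embed $X_P$ as a closed
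subvariety of $G/P \times \k \times \g$, so $m_P$ is indeed projective.
Each $t \in \k^{reg}$ has centralizer $L$. Hence $m = m_P \circ j_P$ is
injective. For the same reason, the orbit of $t$ under the unipotent
radical of $P$ has dimension $\dim \n_P$. This orbit is closed in
$t + \n_P$, so it equals $t + \n_P$. Therefore $j_P$ maps $U$ bijectively
onto the part of $X_P$ over $\k^{reg}$, and it is an open immersion by
(P.2).

It follows that $m_P$ maps $X_P$ birationally onto $Z$. As $X_P$ is
smooth, the Stein factorization is the normalization of $Z$. Finally,
$\mu_P \circ j_P$ is the unique lift of $m$ to the normalization. It is
injective and dominant, hence an open immersion. Q.E.D.
\vspace{0.2cm}

From now on we regard $U$ as an open subset of $Y$ and of every $X_P$.

\begin{Lem}
{\rm (i)} The resolution $\mu_P$ is small.

{\rm (ii)} The isomorphism $\cL_P : M(L) \cong \Pic(X_P) = \Cl(Y)$ does
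not depend on $P$.

{\rm (iii)} $K_{X_P}$ and $K_Y$ are trivial, and $\mu_P$ is crepant.
\end{Lem}

{\em Proof}. A root $\alpha \in \Psi$ is a non-zero linear form on $\k$.
We view it as a regular function on $Y$ and on $X_P$. Its divisor on $X_P$
is the subbundle
$$ D_{\alpha} := G \times^P (\ker(\alpha\vert_{\k}) \oplus \n_P), $$
which is reduced and irreducible. By Lemma 1.1, $X_P \setminus U$ is the
union of the $D_{\alpha}$.

(i) A contracted prime divisor would have to be some $D_{\alpha}$. But
$\mu_P$ is surjective, so $\mu_P(D_{\alpha})$ is the entire zero set of
$\alpha$ in $Y$. This has codimension one by Krull's principal ideal
theorem.

(ii) The kernel of the restriction $\Cl(Y) = \Pic(X_P) \to \Pic(U)$ is
generated by the $D_{\alpha}$ ([Ha], II.6.5). They are principal, so the
restriction is injective. On $U$, the projection $X_P \to G/P$ is
$(gL,t) \mapsto gP$. Hence $\cL_P(\chi)\vert_U$ is the pull-back of
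$G \times^L \C_{-\chi}$ from $G/L$, which does not involve $P$.

(iii) Since $\Psi = -\Psi$, the group $L$ acts trivially on
$\det(\g/\l)$. So $G/L$ has an invariant volume form, and $K_U$ is
trivial. By the injectivity just proved, $K_{X_P}$ and $K_Y$ are trivial.
The equality $K_{X_P} = \mu_P^* K_Y$ follows from (i). Q.E.D.
\vspace{0.2cm}

We identify $\Cl(Y)$ with $M(L)$ by (ii).

\begin{Thm}[Namikawa]
Every crepant resolution of $Y$ is an isomorphism in codimension one. The
map $P \mapsto \mu_P$ is a bijection from $\cS(L)$ onto the set of
isomorphism classes of projective crepant resolutions of $Y$.
\end{Thm}

{\em Proof}. Let $\mu : X \to Y$ be a crepant resolution. The first claim
follows from the usual comparison of volume forms. By Lemma 1.2 (iii), $X$
has a nowhere vanishing regular form $\omega$ of top degree. Take any
$Q \in \cS(L)$. Each prime divisor of $X_Q$ appears on $Y$, hence on $X$.
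So $\omega$ is regular and nowhere vanishing on $X_Q$ too. Since $\mu_Q$
is proper, the birational map $X \dashrightarrow X_Q$ is defined outside a
closed set of codimension $\geq 2$. It pulls $\omega$ back to $\omega$, so
it is \'etale wherever it is defined. Thus it contracts no divisor.
Neither does $\mu_Q$, and therefore $\mu$ is small.

Assume now that $\mu$ is projective. Choose $\chi \in M(L)$ ample on $X$,
and a regular character $\eta$. For $n \gg 0$, the class $n\chi + \eta$ is
ample on $X$. It is also regular, because for each $\alpha \in \Psi$ the
number $\langle n\chi + \eta, \alpha^{\vee} \rangle$ vanishes for at most
one $n$. By (1) and (3), this class is ample on $X_P$ for some
$P \in \cS(L)$. Then $\mu$ is isomorphic to $\mu_P$ by (2).

If $\mu_P$ and $\mu_{P'}$ are isomorphic, they have a common ample class.
By (3) it is both $P$-positive and $P'$-positive, so $P = P'$ by (1).
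Q.E.D.

\begin{Rque}
By (1) and (3), the ample cones of the $\mu_P$ are the chambers cut out in
$M(L) \otimes \mathbf{R}$ by the hyperplanes
$\langle \,\cdot\,, \alpha^{\vee} \rangle = 0$, $\alpha \in \Psi$. So the
nef cones cover the space, and opposite parabolic subgroups have opposite
cones. This recovers [Na 1], Remark 1.6 and Proposition 1.7. For instance,
take $\g = so(8)$ and $\l = gl(3) \oplus gl(1)$, and write
$\chi = (a,a,a,b)$ in the standard coordinates. The walls are $a = 0$ and
$a = \pm b$, and we obtain the six chambers of [Na 1], Example 1.9.
\end{Rque}

\begin{Rque}
Let $\h = \mathrm{Lie}(T)$ and let $W$ be the Weyl group. In [Na 1], the
map $m_P$ is regarded as a map to the closed subset
$$ F := \k \times_{\h/W} \Ad_G(\k \oplus \n_P) $$
of $\k \times \g$. This has no effect on its Stein factorization, so our
$Y$ is the variety introduced there. It is also described there as the
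normalization of $F$. One should read this as the normalization of $Z$,
which is the only component of $F$ dominating $\k$. Indeed, let
$(t,x) \in F$ with $t \in \k^{reg}$. Then $x$ is conjugate to an element
of $t' + \n_P$ with $t' \in \k \cap Wt$. The centralizers of $t$ and $t'$
have the same dimension, so $t' \in \k^{reg}$. By Lemma 1.1, $x$ is
conjugate to $t'$, hence to $t$, and $(t,x) \in m(U)$.

Contrary to the last assertion of [Na 1], Lemma 1.1, $F$ may have other
components. Let $P \subset SL(4)$ be block upper triangular with blocks of
sizes $2,1,1$. Put $t = \mathrm{diag}(1,1,-1,-1)$ and $x = -t + E_{34}$,
where $E_{34}$ is a matrix unit. Then $x \in \k \oplus \n_P$ has the same
characteristic polynomial as $t$, so $(t,x) \in F$. The vectors fixed by
$x$ form a line, whereas every element of $t + \n_P$ fixes $e_1$ and
$e_2$. Hence $(t,x) \notin m_P(X_P) = Z$.
\end{Rque}

\section{}

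The first paragraph of the proof of Theorem 1.3 does not use the
projectivity of $\mu$. In the second, the ample class can be replaced by
the boundary of an affine open set. This gives an isomorphism only
locally, and we extend it by means of the group action.

\begin{Thm}
Every crepant resolution $\mu : X \to Y$, assumed only to be proper, is
isomorphic to $\mu_P$ for some $P \in \cS(L)$. In particular, it is
projective.
\end{Thm}

{\em Proof}. By Theorem 1.3, $\mu$ is small, so $\Pic(X) = M(L)$. Choose a
point $x \in X$ over the origin of $\k \times \g$, and an affine open
neighborhood $V$ of $x$. The complement of $V$ is a (possibly empty)
reduced divisor $D$ ([EGA], 21.12.7). Take a line bundle $B$ on $X$ with
regular class, and $b \in \Gamma(V,B)$ with $b(x) \ne 0$. For $n \gg 0$,
the section $b$ extends to a section $s$ of $B(nD)$ vanishing along $D$,
and the class of $B(nD)$ is regular. By (1) and (3), this class is ample
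on some $X_P$.

Since $X$ and $X_P$ agree in codimension one, $s$ is also a section of the
corresponding ample bundle on $X_P$. The locus $\{s \ne 0\}$ in $X_P$ is
affine, as $X_P$ is projective over an affine variety. The locus
$\{s \ne 0\}$ in $X$ equals $\{b \ne 0\} \subset V$, so it is affine too.
These two smooth affine varieties agree in codimension one, and hence have
the same coordinate ring. Thus $\phi : X_P \dashrightarrow X$ restricts to
an isomorphism between them. In particular, the domain of definition
$\Omega$ of $\phi$ meets the zero section $G/P = m_P^{-1}(0,0)$.

Let $H := G \times \C^*$ act on $X_P$ and on $\k \times \g$, where $\C^*$
acts by scaling. We claim that $\Omega$ is $H$-stable. An element
$\xi \in \mathrm{Lie}(H)$ defines a vector field on $X_P$. This gives a
vector field on $X$ in codimension one, and hence on all of $X$. The
latter is complete, because it lifts a linear vector field along the
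proper map $X \to \k \times \g$. Let $\Gamma \subset X_P \times X$ be the
closure of the graph of $\phi$. The field $(\xi,\xi)$ is tangent to the
graph, so it preserves the ideal sheaf of $\Gamma$, and its flow preserves
$\Gamma$. Consequently the fibers of the proper birational map
$\Gamma \to X_P$ over $z$ and over $\exp(\xi)z$ are in bijection. By
Zariski's main theorem, $\Omega$ consists of the points with finite fiber.
The claim follows, since $H$ is generated by exponentials.

By $G$-stability, $\Omega$ contains the zero section. Since $\Omega$ is
open and $\C^*$-stable, $\Omega = X_P$. So $\phi$ is a proper birational
morphism. It preserves the volume form $\omega$ from the proof of
Theorem 1.3, so it is \'etale, and therefore an isomorphism by (P.2).
Q.E.D.

\end{document}
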